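\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\len}{\operatorname{len}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\GL}{\operatorname{GL}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Birkhoff Classification Depends on the Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 20K27, 05A15, 11G05.}
\keywords{Monomorphism category, ideal quotient, valuated module, PORC}

\begin{abstract}
For every prime $p$ and all sufficiently large $n$ we show that no bijection between the indecomposable objects in the monomorphism categories of $\mathbb{Z}/p^n\mathbb{Z}$ and $\mathbb{F}_p[t]/(t^n)$ preserves the types of the underlying modules. We also show that the number of subgroups of given type in an abelian $p$-group of given type, counted up to automorphisms, need not be polynomial in $p$, not even on residue classes.
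\end{abstract}
\maketitle

\section*{Introduction}

Finite abelian $p$-groups and nilpotent operators over $\mathbb{F}_p$ are both classified by partitions, their \emph{types}. By a theorem of Hall the analogy extends to subobjects: subgroups and invariant subspaces of given type are counted by the same polynomial in $p$, see \cite[Chapter II]{Mac}. Birkhoff \cite{Bir} studied the finer problem of classifying subgroups up to automorphisms of the ambient group. This is the classification problem for the monomorphism category $\mathcal{S}(R)$, whose objects are the embeddings $U\subseteq M$ of finite length modules over a commutative ring $R$.

A basic question is whether the analogy survives at this level. Is there, for every $n$, a bijection between the isomorphism classes of indecomposable objects in $\mathcal{S}(\mathbb{Z}/p^n\mathbb{Z})$ and in $\mathcal{S}(\mathbb{F}_p[t]/(t^n))$ that preserves the types of $U$ and $M$? The known results point towards a positive answer. For $n\leq 5$ the lists of Richman and Walker \cite{RW2} and of Ringel and Schmidmeier \cite{RS2} agree. For $n\leq 3$ Gao, K\"ulshammer, Kvamme and Psaroudakis \cite{GKKP} found such a bijection for the monomorphism categories of all finite acyclic quivers, leaving larger $n$ open; see also the survey \cite{Kva}. Without any bound on $n$, the orbits of elements and of pairs of elements are counted by polynomials that do not depend on the ring \cite{DP,AP}. Most recently, Schlegel \cite{Sch} matched the indecomposable objects for $n=6$. For $n\geq 7$ both categories are wild \cite{RS}, which prevents a comparison of lists but does not exclude a bijection.

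We answer the question in the negative. Let $R$ be a complete discrete valuation ring with finite residue field of characteristic $p$, and let $e(R)\in\mathbb{N}\cup\{\infty\}$ be the valuation of $p$. Write $b_R(\lambda,\mu)$ for the number of isomorphism classes of embeddings $U\subseteq M$ with $M$ of type $\lambda$ and $U$ of type $\mu$.

\medskip\noindent
\textbf{Theorem A.} (Theorem \ref{T: ring}) \emph{If $R$ and $R'$ have the same residue field and $e(R)\neq e(R')$, then $b_R(\lambda,\mu)\neq b_{R'}(\lambda,\mu)$ for some partitions $\lambda,\mu$. In particular, for every prime $p$ and all sufficiently large $n$ there is no type-preserving bijection between the isomorphism classes of indecomposable objects in $\mathcal{S}(\mathbb{Z}/p^n\mathbb{Z})$ and in $\mathcal{S}(\mathbb{F}_p[t]/(t^n))$.}
\medskip

For $\mathbb{Z}_p$ and $\mathbb{F}_p[[t]]$ the difference already occurs for homocyclic subgroups of rank $42$, and of rank $10$ if $p\geq 23$. The partitions in Theorem A vary with $p$. One could therefore still hope for an analogue of Hall polynomials when $\lambda$ and $\mu$ are fixed and $p$ is large. This fails as well. Following Higman \cite{Hig}, call a function of $p$ \emph{PORC} if there is a modulus such that, on each residue class, the function agrees with a polynomial at all but finitely many primes.

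\medskip\noindent
\textbf{Theorem B.} (Theorem \ref{T: elliptic}) \emph{There are a partition $\lambda$ and an integer $m$ with the following property. The number of subgroups isomorphic to $(\mathbb{Z}/p^m\mathbb{Z})^6$ in the abelian $p$-group of type $\lambda$, counted up to automorphisms of that group, is not a PORC function of $p$. The analogous statement holds for invariant subspaces of nilpotent operators over $\mathbb{F}_p$.}
\medskip

In fact, a fixed linear combination of the numbers $b_R(\lambda,(m^6))$ counts points on the elliptic curve $Y^2=X^3+6X^2+2X$. Related phenomena are known for non-abelian $p$-groups through the work of du Sautoy and Vaughan-Lee \cite{dSVL} and of Halasi and P\'alfy \cite{HP}.

Our starting point is the method of Schlegel \cite{Sch}, which builds on a theorem of Enomoto \cite{Eno}. One factors out of the monomorphism category a submodule-closed subcategory with finitely many indecomposable objects, and then works with a concrete model of the quotient. Schlegel factors out the embeddings of smaller exponent, and the finiteness condition restricts this choice to $n\leq 6$. We factor out the embeddings $0\subseteq M$, which is possible for every $n$. The quotient is the category of valuated modules, which goes back to Hunter, Richman and Walker \cite{RW,HRW}. Burnside's lemma turns the count of its objects into a count of closed walks on the lattices fixed by a random matrix, that is, on the rational points of an affine Springer fibre \cite{KL}. The new step is to find linear combinations of these counts in which the walk has no choices left. They measure the period of a lattice under a matrix, and periods depend on the characteristic.

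\medskip\noindent
\textbf{Use of AI.} This paper was written by an AI system. The proofs use no computer calculations.

\section{Ideal quotients and chains of lattices}

The aim of this section is to express certain integrals over $\GL_r(R)$ through the numbers $b_R(\lambda,\mu)$.

Throughout, $R$ is a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$ of cardinality $q$ and characteristic $p$. The valuation $\nu$ is normalized by $\nu(\pi)=1$ and extended to an algebraic closure of $K$. We put $C_j=R/(\pi^j)$, so that the module of type $\lambda$ is $\bigoplus_i C_{\lambda_i}$.

Let $\mathcal{C}\subseteq\mathcal{S}(R)$ consist of the embeddings $0\subseteq M$, and let $\langle\mathcal{C}\rangle$ be the ideal of morphisms factoring through $\mathcal{C}$. This subcategory is closed under subobjects, and exactly $n$ of its indecomposable objects lie in $\mathcal{S}(R/(\pi^n))$. By \cite[Theorem B]{Sch} the corresponding quotient of $\mathcal{S}(R/(\pi^n))$ is the category of torsionless modules over an Artin algebra. We use the following explicit model, which is essentially contained in \cite{RW,HRW}; compare also \cite{RZ}. A full proof is included.

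\begin{df}
A \emph{valuated module} is a finite length $R$-module $U$ with submodules $U=U_0\supseteq U_1\supseteq\dots$ such that $\pi U_j\subseteq U_{j+1}$ for all $j$ and $U_j=0$ for large $j$. Morphisms are linear maps respecting the filtrations. The \emph{Ulm invariants} of $U$ are
\[
f_j=\dim_k\ker\big(\pi\colon U_{j-1}/U_j\to U_j/U_{j+1}\big),\qquad j\geq1 .
\]
\end{df}

\begin{prop}\label{P: quotient}
Assign to an embedding $U\subseteq M$ the filtration $U_j=U\cap\pi^jM$.
\begin{itemize}
\item[(1)] This induces an equivalence from $\mathcal{S}(R)/\langle\mathcal{C}\rangle$ to the category of valuated modules.
\item[(2)] If the embedding has no non-zero summand in $\mathcal{C}$, then $M\cong\bigoplus_j C_j^{f_j}$.
\end{itemize}
\end{prop}

\begin{proof}
(1) A morphism in $\langle\mathcal{C}\rangle$ vanishes on $U$. Conversely, a morphism vanishing on $U$ factors through $0\subseteq M/U$. So the functor is defined and faithful on the quotient.

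Let $U'\subseteq M'$ be a second embedding and let $g\colon U\to U'$ respect the filtrations. Decompose $M'$ into cyclic modules. The component of $g$ in a summand $C_j$ vanishes on $U\cap\pi^jM$, so it is defined on a submodule of $M/\pi^jM$. It extends to $M/\pi^jM$ because $C_j$ is self-injective. Hence the functor is full.

Given a valuated module with $U_n=0$, embed $U/U_j$ into a free $C_j$-module $I_j$ of finite rank for $1\leq j\leq n$. This yields an embedding $U\subseteq M=\bigoplus_jI_j$. Let $1\leq i\leq n$. An element of $U\cap\pi^iM$ has component zero in $I_i$, so it lies in $U_i$. Conversely, the component in $I_j$ of an element of $U_i$ is zero for $j\leq i$, and it is killed by $\pi^{j-i}$ for $j>i$. In both cases it lies in $\pi^iI_j$. Hence the functor is dense.

(2) The multiplicity of $C_j$ in $M$ is the dimension of the kernel of
\[
\pi\colon\pi^{j-1}M/\pi^jM\to\pi^jM/\pi^{j+1}M ,
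\]
and $f_j$ is the dimension of the intersection of this kernel with $U_{j-1}/U_j$. Suppose that the two numbers differ. Then there is $y\in M$ with $\pi^jy\in\pi^{j+1}M$ and $\pi^{j-1}y\notin U_{j-1}+\pi^jM$. After changing $y$ by an element of $\pi M$ we have $\pi^jy=0$. By the modular law $\pi^{j-1}y\notin U+\pi^jM$. Thus $Ry\cong C_j$ embeds into the $C_j$-module $M/(U+\pi^jM)$, and this embedding splits. We obtain a retraction $M\to Ry$ that kills $U$, so $0\subseteq Ry$ is a direct summand.
\end{proof}

Let $c_R(f,\mu)$ be the number of isomorphism classes of valuated modules of type $\mu$ with Ulm invariants $f=(f_1,f_2,\dots)$, and let $\lambda(f)$ be the partition with $f_j$ parts equal to $j$. By the Krull--Schmidt theorem, the isomorphism classes in $\mathcal{S}(R)/\langle\mathcal{C}\rangle$ are those of the embeddings without summands in $\mathcal{C}$. Proposition \ref{P: quotient} therefore gives $b_R(\lambda(f),\mu)=\sum_{g\leq f}c_R(g,\mu)$, where sequences are ordered componentwise. By inclusion and exclusion
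\begin{equation}\label{E: inversion}
c_R(f,\mu)=\sum_{\varepsilon}(-1)^{\sum_j\varepsilon_j}\,b_R(\lambda(f-\varepsilon),\mu),
\end{equation}
where $\varepsilon\leq f$ runs through the sequences with entries in $\{0,1\}$.

Now fix $r\geq1$. Put $V=K^r$, $\Lambda=R^r$ and $G=\GL_r(R)$, and equip $G$ with its Haar probability measure. A \emph{lattice} is a finitely generated $R$-submodule $L$ that spans $V$, and $[L]$ denotes its class up to multiplication by powers of $\pi$. For $\gamma\in G$ we call $L$ \emph{stable} if $\gamma L\subseteq L$, or equivalently $\gamma L=L$.

\begin{df}\label{D: operator}
A \emph{word} is a sequence $f=(f_1,\dots,f_n)$ of non-negative integers with $n\geq1$. A \emph{chain of shape} $f$ is a sequence of lattices $L_0\supseteq\dots\supseteq L_n$ such that, with $L_{n+1}=L_n$,
\[
\len(L_{j-1}/L_j)=f_j\quad\text{and}\quad\pi L_{j-1}\subseteq L_{j+1}\qquad(1\leq j\leq n).
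\]
For $\gamma\in G$ let $T_f$ be the following row-finite matrix, indexed by the classes of stable lattices. The entry $T_f([L],[L'])$ is the number of chains of stable lattices of shape $f$ with $L_0=L$ and $[L_n]=[L']$.

A \emph{chain operator} is a finite sum $T=\sum_fa_f(q)T_f$, where the $a_f$ are rational functions over $\mathbb{Q}$ without poles at prime powers. They do not depend on $R$ or $\gamma$. We put
\[
\tr_R(T)=\int_GT([\Lambda],[\Lambda])\,d\gamma .
\]
\end{df}

The matrix $T_{(0)}$ is the identity and $T_fT_g=T_{(f,0,g)}$. So products of chain operators are chain operators. The integrand above depends only on $\gamma$ modulo some power of $\pi$.

\begin{prop}\label{P: trace}
For every chain operator $T$ there are finitely many partitions $\lambda^i$, integers $m_i\geq0$ and rational functions $a_i$ without poles at prime powers such that, for every $R$,
\[
\tr_R(T)=\sum_ia_i(q)\,b_R\big(\lambda^i,(m_i^r)\big).
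\]
\end{prop}

\begin{proof}
We may assume $T=T_f$. If $r$ does not divide $\sum_jf_j$, then $\tr_R(T_f)=0$. So let $\sum_jf_j=mr$, extend $f$ by zeros, and consider a valuation on $U=\Lambda/\pi^m\Lambda$. Its $j$-th Ulm invariant is at most $\len(U_{j-1}/U_j)$, with equality if and only if $\pi U_{j-1}\subseteq U_{j+1}$. These lengths add up to $mr$. Hence the valuations with Ulm invariants $f$ correspond to the chains of shape $f$ from $\Lambda$ to $\pi^m\Lambda$.

Since $G$ maps onto the automorphism group of $U$, the number $c_R(f,(m^r))$ counts the $G$-orbits of such chains. By Burnside's lemma it equals $\tr_R(T_f)$. Now apply \eqref{E: inversion}.
\end{proof}

\begin{exa}\label{E: flags}
Let $0<d_1<\dots<d_s=d\leq r$ and
\[
f=(r-d_1,\,d_1,\,\dots,\,r-d_{s-1},\,d_{s-1},\,r-d_s).
\]
If $f_j+f_{j+1}=r$, then $\pi L_{j-1}\subseteq L_{j+1}$ forces $L_{j+1}=\pi L_{j-1}$. So the chains of shape $f$ starting at $L$ are
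\[
L\supseteq N_1\supseteq\pi L\supseteq\pi N_2\supseteq\pi^2L\supseteq\dots\supseteq\pi^{s-1}N_s,
\]
where $\pi L\subseteq N_1\subseteq\dots\subseteq N_s\subseteq L$ and $\dim N_i/\pi L=d_i$. Thus $T_f$ leads from $L$ to the stable lattices $N$ for which $B=N/\pi L$ is a $d$-dimensional subspace of $L/\pi L$. The corresponding entry is the number of $\gamma$-invariant flags in $B$ with dimensions $d_1,\dots,d_s$. Appending the letter $d$ to $f$ gives a diagonal matrix, whose entry at $[L]$ is the sum of these numbers over all $B$.
\end{exa}

We call $\gamma\in G$ \emph{primary} if $\gamma=\zeta+x$, where $\zeta\in R$ satisfies $\zeta^{q-1}=1$ and $x$ is nilpotent modulo $\pi$. This decomposition is unique, and $x$ will always have this meaning. The stable lattices are then the lattices $L$ with $xL\subseteq L$. On each $L/\pi L$ the map $x$ is nilpotent, since its characteristic polynomial does not depend on $L$. For a stable lattice $L$ we define a stable lattice
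\[
\sigma L=\{v\in L\mid xv\in\pi L\}.
\]
The next lemma shows that this map is given by chain operators.

\begin{lem}\label{L: operators}
For $1\leq d\leq r$ there are chain operators $P_d$ and $S_d$ which vanish unless $\gamma$ is primary, and which have the following form for primary $\gamma$.
\begin{itemize}
\item[(1)] The matrix $P_d$ is diagonal. Its entry at $[L]$ is $1$ if $x$ has $d$ Jordan blocks on $L/\pi L$, and $0$ otherwise.
\item[(2)] The entry $S_d([L],[L'])$ is $1$ if $x$ has $d$ Jordan blocks on $L/\pi L$ and $[L']=[\sigma L]$, and $0$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
View $L/\pi L$ as a module over the polynomial ring $k[\xi]$ through $\gamma$. For a submodule $B$ let $\mob(B)$ be the M\"obius function of the interval $[0,B]$ in the submodule lattice. We use the following standard facts \cite[Sections 3.8--3.10]{Sta}. For $B\neq0$ the number $\mob(B)$ is the sum of $(-1)^s$ over all flags of submodules $0\subsetneq B_1\subsetneq\dots\subsetneq B_s=B$. It vanishes unless $B$ is semisimple. If $B$ is a sum of pairwise non-isomorphic simple modules of dimensions $e_i$ with multiplicities $n_i$, then
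\[
\mob(B)=\prod_i(-1)^{n_i}q^{e_i\binom{n_i}{2}}.
\]
By Example \ref{E: flags} there is a chain operator $E_d$ that leads from $L$ to the stable lattices $\pi L\subseteq N\subseteq L$ with $\dim N/\pi L=d$, with entries $\mob(N/\pi L)$. There is also a diagonal chain operator $\Delta_d$ with entries $\sum_{\dim B=d}\mob(B)$.

(1) Let $\tau=\{(e_i,n_i)\}$ be the multiset of dimensions and multiplicities of the simple modules occurring in the socle of $L/\pi L$. By the $q$-binomial theorem, the entry of $\Delta_j$ at $[L]$ is the coefficient $\chi_{\tau,j}$ of $\xi^j$ in
\[
\chi_\tau=\prod_i\prod_{l=0}^{n_i-1}\big(1-q^{e_il}\xi^{e_i}\big).
\]
We have to detect $\tau=\tau_d$, where $\tau_d=\{(1,d)\}$. Suppose that $\chi_\tau=\chi_{\tau_d}$ for some prime power $q$. The order of vanishing at $\xi=1$ shows that $\tau$ consists of one pair. The linear term then gives $e_1=1$, and the degree gives $n_1=d$. Hence no denominator vanishes in
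\[
P_d=\prod_{\tau\neq\tau_d}\frac{\sum_{j=1}^r(\Delta_j-\chi_{\tau,j})^2}{\sum_{j=1}^r(\chi_{\tau_d,j}-\chi_{\tau,j})^2},
\]
where $\tau$ runs through the finitely many multisets with $\sum_ie_in_i\leq r$. This operator has the required entries.

(2) If $P_d$ has entry $1$ at $[L]$, then the socle $\sigma L/\pi L$ is the only semisimple submodule of dimension $d$ in $L/\pi L$. So we can take $S_d=(-1)^dq^{-\binom d2}P_dE_d$.
\end{proof}

Whenever $x$ is invertible on $V$ we write
\[
z=\pi x^{-1},\qquad u=\pi^{-1}x^2,\qquad\text{so that}\quad z^2=\pi u^{-1}.
\]

\begin{lem}\label{L: slopes}
Let $\gamma$ be primary and let $L$ be a stable lattice.
\begin{itemize}
\item[(1)] If $\pi^bL\subseteq\sigma^nL\subseteq\pi^aL$ with $a>0$, then $a\leq n(1-\nu(\alpha))\leq b$ for every eigenvalue $\alpha$ of $x$.
\item[(2)] Suppose that $\nu(\det x)=d<\infty$. Then $x$ has $d$ Jordan blocks on $L/\pi L$ if and only if $\pi L\subseteq xL$. In this case $\sigma^jL=z^jL$ for all $j\geq0$, and these lattices satisfy the same condition.
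\end{itemize}
\end{lem}

\begin{proof}
(1) Let $\mathcal{O}$ be the valuation ring of $K(\alpha)$ and let $v\in K(\alpha)\otimes V$ be an eigenvector for $\alpha$. Consider the fractional ideals $I_j=\{c\in K(\alpha)\mid cv\in\mathcal{O}\otimes\sigma^jL\}$. Since $\mathcal{O}$ is flat over $R$, we have $I_{j+1}=\{c\in I_j\mid\alpha c\in\pi I_j\}$. Thus
\[
\nu(I_n)-\nu(I_0)=n\max\{0,1-\nu(\alpha)\}.
\]
By assumption the left hand side lies between $a>0$ and $b$.

(2) The number of Jordan blocks is $\len L/(xL+\pi L)$, while $\len L/xL=d$. This proves the equivalence. If $\pi L\subseteq xL$, then $zL\subseteq L$ and $\sigma L=L\cap zL=zL$. The rest follows by induction, since $z$ commutes with $x$.
\end{proof}

\section{Application to the dependence on the ring}

We now compare different rings by means of the traces of powers of $S_d$. The result is the following.

\begin{thm}\label{T: ring}
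Let $R$ and $R'$ have the same residue field and let $e(R)<e(R')\leq\infty$.
\begin{itemize}
\item[(1)] There are $\lambda$, $m$ and $r$ with $b_R(\lambda,(m^r))\neq b_{R'}(\lambda,(m^r))$.
\item[(2)] For $R=\mathbb{Z}_p$ and $R'=\mathbb{F}_p[[t]]$ one can take $r=42$, and $r=10$ if $p\geq23$.
\item[(3)] For all sufficiently large $n$, no bijection between the isomorphism classes of indecomposable embeddings over the length $n$ quotients of $R$ and $R'$ preserves the types of the submodule and of the ambient module.
\end{itemize}
\end{thm}

The proof needs three lemmas. In this section $h\geq1$ is an integer, $d=2h+1$ and $r=2d$. For $m\geq1$ let $\Omega_m\subseteq G$ be the set of primary $\gamma$ such that $x$ is invertible on $V$ and
\[
\pi\Lambda\subseteq x\Lambda,\qquad u^m\Lambda=\Lambda .
\]
Note that $\Omega_m\subseteq\Omega_{m'}$ if $m$ divides $m'$.

\begin{lem}\label{L: omega}
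The function $\gamma\mapsto S_d^{2m}([\Lambda],[\Lambda])$ is the indicator function of $\Omega_m$. In particular, $\Omega_m$ is open and closed, and its measure is $\tr_R(S_d^{2m})$.
\end{lem}

\begin{proof}
By Lemma \ref{L: operators} the entry is $0$ or $1$. Suppose that it is $1$. Then $\gamma$ is primary, and each of the $2m$ steps $\sigma^j\Lambda\supseteq\sigma^{j+1}\Lambda$ has length $r-d=d$. Hence $\sigma^{2m}\Lambda=\pi^m\Lambda$. By Lemma \ref{L: slopes} (1) all eigenvalues of $x$ have valuation $1/2$, so $\nu(\det x)=d$. Lemma \ref{L: slopes} (2) gives $\pi\Lambda\subseteq x\Lambda$ and $\sigma^{2m}\Lambda=\pi^mu^{-m}\Lambda$. Thus $\gamma\in\Omega_m$.

Conversely, $u^m\Lambda=\Lambda$ implies $\nu(\det x)=d$. So the entry is $1$ for $\gamma\in\Omega_m$ by Lemma \ref{L: slopes} (2).
\end{proof}

The second lemma bounds the $p$-power periods that can occur.

\begin{lem}\label{L: upper}
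Let $s,l\geq0$ be integers with $p^s\geq hr$ and $p^{l+1}\in\pi^hR$. Then $\Omega_{p^a}=\Omega_{p^{s+l}}$ for all $a\geq s+l$.
\end{lem}

\begin{proof}
Let $\gamma\in\Omega_{p^a}$. The eigenvalues of $u$ are units, so those of $x$ have valuation $1/2$. Hence the characteristic equation $x^r+c_1x^{r-1}+\dots+c_r=0$ satisfies $\nu(c_j)\geq\lceil j/2\rceil$ and $\nu(c_r)=r/2$. For $i\in\mathbb{Z}$ put $y_i=\pi^{-\lfloor i/2\rfloor}x^i$, so that $y_{2j}=u^j$ and $y_{2j+1}=u^jx$. These elements span the commutative ring $A=R[x,u,u^{-1}]$ over $R$. The characteristic equation gives relations
\[
y_i+\sum_{j=1}^rc_j\,\pi^{\lfloor(i-j)/2\rfloor-\lfloor i/2\rfloor}\,y_{i-j}=0
\]
with coefficients in $R$, and the coefficient of $y_{i-r}$ is a unit. So any $r$ consecutive $y_i$ span $A$. In particular, $A$ is spanned by the elements $u^j$ and $u^jx$ with $|j|\leq h$. The maps $x$, $\pi u=x^2$ and $\pi u^{-1}=z^2$ send $\Lambda$ into itself, and therefore
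\begin{equation}\label{E: conductor}
\pi^hA\,\Lambda\subseteq\Lambda .
\end{equation}

The ring $\bar A=A/\pi^hA$ has length at most $hr\leq p^s$ over $R$. Let $\varphi$ be the Frobenius endomorphism of the finite ring $\bar A/p\bar A$. Then $\varphi^s$ kills all nilpotent elements. So $\varphi$ is injective on the image of $\varphi^s$, and hence permutes this finite set. It follows that $u^{p^s}\equiv u^{p^{s'}}$ modulo $p\bar A$ for some $s'\geq a$. Taking $p^l$-th powers turns a congruence modulo $p$ into a congruence modulo $p^{l+1}$, and $p^{l+1}\bar A=0$. Thus
\[
u^{p^{s+l}}-u^{p^{s'+l}}\in\pi^hA .
\]
The second power preserves $\Lambda$ since $s'+l\geq a$. By \eqref{E: conductor} we get $u^{p^{s+l}}\Lambda\subseteq\Lambda$, and equality holds because $\det u$ is a unit.
\end{proof}

The third lemma produces long periods in characteristic zero.

\begin{lem}\label{L: lower}
Suppose that $e=e(R)$ is finite, and let $b$ be an integer with $p^b>h$ and $eb<h$. Then $\Omega_{p^a}\neq\Omega_{p^b}$ for all sufficiently large $a$.
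\end{lem}

\begin{proof}
Consider the algebra $W=K[u]/(u-1)^d$. Its subring $R[u]$ contains $u^{-1}$ and has the $R$-basis $u^{-h},\dots,u^h$. Let
\[
N=\bigoplus_{i=-h}^hR\,\pi^{|i|}u^i .
\]
Then $\pi^hR[u]\subseteq N\subseteq R[u]$. Together with $|i\pm1|\leq|i|+1$ this gives $\pi uN\subseteq N$ and $\pi u^{-1}N\subseteq N$. Hence $N'=N\cap uN$ contains both $\pi N$ and $\pi uN$.

The algebra $W[x]/(x^2-\pi u)=W\oplus Wx$ has dimension $r$. It contains the lattice $L=N'\oplus Nx$, and $xL=\pi uN\oplus N'x$. The inclusions above show that
\[
\pi L\subseteq xL\subseteq L .
\]
Choose a basis to identify $L$ with $\Lambda$. The eigenvalues of $x$ are square roots of $\pi$, so $\gamma=1+x$ is a primary element of $G$. For large $a$ we have $u^{p^a}\in1+\pi^hR[u]$, as one sees by expanding $(1+(u-1))^{p^a}$. Then $u^{p^a}$ maps $N$, and hence $N'$ and $L$, onto themselves. Thus $\gamma\in\Omega_{p^a}$.

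Let $n=p^b$. From $u^n=u^{-h}\sum_{j=0}^{2h}\binom{n+h}{j}(u-1)^j$ we see that the coefficient of the basis element $u^h$ in $u^n$ is $\binom{n+h}{2h}$. This integer is non-zero since $n>h$. By Legendre's formula, the largest power of $p$ dividing it is at most $n+h<p^{b+1}$. So its valuation is at most $eb<h$. It follows that $u^n\notin N$, although $1\in N$. Hence $u^nL\neq L$, that is, $\gamma\notin\Omega_{p^b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: ring}]
(1) Write $e=e(R)$ and $e'=e(R')$. Let $s$ be minimal with $p^s\geq h(4h+2)$. Let $l=\lfloor h/e'\rfloor$, which is $0$ for $e'=\infty$, and put $b=s+l$. Since $e<e'$ and $s=O(\log h)$, we can choose $h$ such that $eb<h$. Clearly $p^b>h$. For large $a$ consider the chain operator
\[
T=S_d^{2p^a}-S_d^{2p^b}.
\]
By Lemma \ref{L: omega} its trace is the measure of the open set $\Omega_{p^a}\setminus\Omega_{p^b}$. Over $R'$ this set is empty by Lemma \ref{L: upper}. Over $R$ it is non-empty by Lemma \ref{L: lower}. Hence $\tr_{R'}(T)=0<\tr_R(T)$. The two rings have the same $q$, so the claim follows from Proposition \ref{P: trace}.

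(2) Here $e=1$ and $l=0$, and the condition $eb<h$ reads $p^{h-1}\geq h(4h+2)$. It holds for $h=10$ and all $p$, and for $h=2$ and $p\geq23$.

(3) Take $\lambda$, $m$, $r$ as in (1) and let $n\geq\lambda_1$. By the Krull--Schmidt theorem, a type-preserving bijection between the indecomposable objects extends to a type-preserving bijection between all isomorphism classes. This contradicts (1).
\end{proof}

\begin{rem}
For $\mathbb{Z}_p$ and $\mathbb{F}_p[[t]]$ with $p\geq23$, the proof works with $h=2$, $b=1$ and $a=2$. The words occurring in $T$ then have length $O(p^2)$. So Theorem \ref{T: ring} (3) holds for $n\geq Cp^2$, where $C$ is an absolute constant.
\end{rem}

\section{A computation in rank six}

In this section $r=6$. We let the walk of Section 2 close up only after two additional steps, and we compute the resulting trace exactly. Let $|E(k)|$ be the number of $k$-points of the projective curve with affine equation
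\[
E\colon\quad Y^2=X^3+6X^2+2X ,
\]
and let $\rho(k)\leq3$ be the number of roots of $\xi^3+6\xi^2+5\xi+1$ in $k$.

\begin{thm}\label{T: elliptic}
There is a chain operator $T$ such that, for every $R$,
\[
\tr_R(T)=q^{-18}(q-1)\big(|E(k)|-\rho(k)\big).
\]
Consequently, there are $\lambda$ and $m$ such that $p\mapsto b_{\mathbb{Z}_p}(\lambda,(m^6))$ is not PORC. The same holds with $\mathbb{F}_p[[t]]$ in place of $\mathbb{Z}_p$.
\end{thm}

For primary $\gamma$ we call a stable lattice $L$ \emph{special} if $x$ has Jordan type $(3,2,1)$ on $L/\pi L$. Equivalently, $x$ has three Jordan blocks and $x^2$ has rank one on $L/\pi L$. Note that this rank equals $\len\,(L+uL)/L$.

\begin{lem}\label{L: special}
There are chain operators $Q$ and $H$ which vanish unless $\gamma$ is primary, and which have the following form for primary $\gamma$.
\begin{itemize}
\item[(1)] The matrix $Q$ is diagonal, with entry $1$ at special lattices and $0$ elsewhere.
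\item[(2)] The entry $H([L],[L'])$ is $1$ if $L$ is special and $[L']$ is the class of the lattice $\{v\in L\mid x^2v\in\pi L\}$, and $0$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
Consider a nilpotent operator over $k$ whose kernel has dimension $i$ and whose square has a kernel of dimension $j$. Its numbers of invariant lines and invariant planes are
\[
g_1=\frac{q^i-1}{q-1},\qquad g_2=\binom i2_q+\frac{q^j-q^i}{q^2-q},
\]
since an invariant plane is either contained in the kernel or cyclic.

(1) On the support of $P_3$ we have $i=3$ and $j\in\{4,5,6\}$, and the special lattices are those with $j=5$. The three values of $g_2$ are distinct for every $q$. They are the entries of the diagonal operator $T_{(4,2)}$. So we can take for $Q$ the product of $P_3$ with a quadratic interpolation polynomial in $T_{(4,2)}$.

(2) Let $L$ be special and let $B$ be an invariant hyperplane of $L/\pi L$. If $B$ is the kernel of $x^2$, then $(i,j)=(3,5)$ on $B$. Otherwise $(i,j)$ is $(3,4)$ or $(2,4)$. In these three cases $g_2-g_1-q^2$ equals $q^3$, $0$ and $0$. By Example \ref{E: flags} we can take
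\[
H=q^{-3}\,Q\,\big(T_{(4,2,1)}-T_{(5,1,1)}-q^2T_{(1)}\big).\qedhere
\]
\end{proof}

The operator in Theorem \ref{T: elliptic} will be
\[
T=S_3^{14}\,T_{(5)}\,H\,Q .
\]
To describe its diagonal, consider two lattices $L,M$ and an element $\gamma\in\GL(V)$. We call $(L,M,\gamma)$ \emph{good} if $\gamma=\zeta+x$ with $\zeta^{q-1}=1$ such that the following hold, where $w=u^{-1}=\pi x^{-2}$.
\begin{itemize}
\item[(G1)] We have $xM\subseteq L\subseteq M$ and $x^2M=\pi M$.
\item[(G2)] The space $L/xM$ is a line $kv$, and $v,wv,w^2v$ is a basis of $M/xM$.
\item[(G3)] We have $w^8v\in kv+kwv$.
\end{itemize}
By (G1) the module $M/xM$ is a three-dimensional $k$-space on which $w$ acts invertibly, and $\gamma$ maps $L$ and $M$ onto themselves.

\begin{lem}\label{L: good}
For $\gamma\in G$ the entry $T([\Lambda],[\Lambda])$ is the number of lattices $M$ such that $(\Lambda,M,\gamma)$ is good.
\end{lem}

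\begin{proof}
Both numbers vanish unless $\gamma$ is primary. In a good triple $M=\Lambda+w\Lambda+w^2\Lambda$, so the second number is at most one.

The entry of $T$ vanishes unless $x$ has three Jordan blocks on $\sigma^j\Lambda/\pi\sigma^j\Lambda$ for $0\leq j<14$. In that case $\sigma^{14}\Lambda$ has colength $42$ in $\Lambda$, and a closed walk ends at $\pi^8\Lambda$. Write $\pi^8N$ for the lattice reached by the step $T_{(5)}$. Then the entry counts the stable lattices $N$ such that $N$ and $\Lambda$ are special and
\begin{equation}\label{E: closing}
\pi\sigma^{14}\Lambda\subseteq\pi^8N\subseteq\sigma^{14}\Lambda,\qquad\Lambda=\{v\in N\mid x^2v\in\pi N\}.
\end{equation}

Suppose that such an $N$ exists. Then $N/\Lambda$ has length one, so $\pi^8\Lambda\subseteq\sigma^{14}\Lambda\subseteq\pi^6\Lambda$. By Lemma \ref{L: slopes} (1) the valuations of the eigenvalues of $x$ lie between $3/7$ and $4/7$. They are fractions with denominator at most $6$, so they all equal $1/2$. Thus $\det w$ is a unit, and $\sigma^{14}\Lambda=\pi^7w^7\Lambda$ by Lemma \ref{L: slopes} (2). The second condition in \eqref{E: closing} gives $u\Lambda\subseteq N$. Since $\Lambda$ is special, it follows that $N=\Lambda+u\Lambda$. In particular $N$ is unique. The first condition gives $w^7\Lambda\subseteq N$, that is,
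\begin{equation}\label{E: trinomial}
w^8\Lambda\subseteq\Lambda+w\Lambda .
\end{equation}

Put $M=\sum_{j=0}^7w^j\Lambda$. By \eqref{E: trinomial} we have $wM\subseteq M$. Hence $wM=M$, which means $x^2M=\pi M$. As $M/xM$ has dimension three, Nakayama's lemma shows that $M$ is generated by three elements over $R[x]$. By the Cayley--Hamilton theorem $w$ satisfies a monic cubic equation over $R[x]$. Therefore
\[
M=\Lambda+w\Lambda+w^2\Lambda,\qquad M=uM=N+wN .
\]
Both $N/\Lambda$ and $wN/\Lambda$ have length one, so they are killed by $x$. This gives $xM\subseteq\Lambda$ and proves (G1). Moreover $N\neq wN$ because $N$ is special. So $M/\Lambda$ has length two and $\Lambda/xM$ is a line. Now (G2) follows from the first description of $M$, and (G3) from \eqref{E: trinomial}.

Conversely, let $(\Lambda,M,\gamma)$ be good. Then $\nu(\det x)=3$. Every lattice $L$ between $xM$ and $M$ is stable and satisfies $\pi L\subseteq x^2M\subseteq xL$, so Lemma \ref{L: slopes} (2) applies to it. Put $N=\Lambda+u\Lambda$. By (G2) the vectors $v,uv,u^2v$ are independent, so $\Lambda$ and $N$ are special. The second condition in \eqref{E: closing} holds because $\Lambda$ is contained in the right hand side and both have colength one in $N$. By (G3) the lattice $w^7\Lambda$ is contained in $N$, with colength one. This is the first condition in \eqref{E: closing}.
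\end{proof}

\begin{proof}[Proof of Theorem \ref{T: elliptic}]
Extend the measure on $G$ to a Haar measure on $\GL(V)$. It is invariant under conjugation. In a good triple $M/L\cong k^2$, and $\GL(V)$ acts transitively on the pairs of lattices with this property. So the measure of the set of $\gamma$ making $(L,M,\gamma)$ good is the same for all such pairs. The lattice $\Lambda$ occurs in $\binom62_q$ pairs as $L$, and in equally many as $M$. With Lemma \ref{L: good} we obtain
\[
\tr_R(T)=\int_G\#\{L\mid(L,\Lambda,\gamma)\text{ is good}\}\,d\gamma .
\]

The integrand vanishes unless $\gamma$ is primary and $x$ has Jordan type $(2,2,2)$ modulo $\pi$. The centralizer of such a matrix in $\GL_6(k)$ has order $q^9|\GL_3(k)|$, so this event has probability $(q-1)/(q^9|\GL_3(k)|)$. Fix such a $\gamma$ modulo $\pi$. In a suitable basis
\[
x=\begin{pmatrix}0&0\\1&0\end{pmatrix}+\pi\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix},\qquad
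u\equiv\begin{pmatrix}x_{12}&0\\x_{11}+x_{22}&x_{12}\end{pmatrix}\pmod\pi,
\]
where the $3\times3$ blocks $x_{ij}$ are uniformly distributed. Thus $x^2\Lambda=\pi\Lambda$ if and only if $x_{12}$ is invertible, and then $w$ acts on $\Lambda/x\Lambda$ as the inverse of $x_{12}$ modulo $\pi$. Each element of $\GL_3(k)$ occurs in this way with probability $q^{-9}$.

For a monic cubic polynomial $F$ there are $|\GL_3(k)|/(q-1)$ pairs consisting of a matrix with characteristic polynomial $F$ and a line spanned by a cyclic vector. Multiplying the three factors, we find that $q^{18}\tr_R(T)$ is the number of polynomials
\[
F=\xi^3-a\xi^2-b\xi-c\in k[\xi],\qquad c\neq0,
\]
modulo which $\xi^8$ has a remainder of degree at most one.

Let $h_j$ be the coefficient of $\xi^2$ in the remainder of $\xi^{j+2}$. Then $h_{-2}=h_{-1}=0$, $h_0=1$ and $h_j=ah_{j-1}+bh_{j-2}+ch_{j-3}$. So the condition on $F$ is the vanishing of
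\[
h_6=a^6+5a^4b+6a^2b^2+b^3+4a^3c+6abc+c^2 .
\]
For $a=0$ there are $q-1$ solutions with $c\neq0$. Since $h_6$ is homogeneous for the weights $1,2,3$, every $a\neq0$ contributes as many solutions as $a=1$. For $a=1$ the substitution $X=-b-1$, $Y=c+3b+2$ turns $h_6=0$ into the equation of $E$. This gives $|E(k)|-1$ solutions, of which $\rho(k)$ have $c=0$. In total there are $(q-1)(|E(k)|-\rho(k))$ polynomials, and the formula is proved.

It remains to deduce the last two statements. Let $R$ run through the rings $\mathbb{Z}_p$, or through the rings $\mathbb{F}_p[[t]]$. Suppose that the finitely many functions $b_R(\lambda^i,(m_i^6))$ attached to $T$ by Proposition \ref{P: trace} are all PORC. Put $a_p=p+1-|E(\mathbb{F}_p)|$. For a suitable modulus, $a_p+\rho(\mathbb{F}_p)$ is then a rational function of $p$ on each residue class, up to finitely many exceptions. The curve $E$ has discriminant $2^8\cdot7$, so $|a_p|\leq2\sqrt p$ for $p\neq2,7$ by Hasse's theorem. A rational function of size $O(\sqrt p)$ is bounded, so the $a_p$ are bounded.

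On the other hand, $j(E)=432000/7$ is not an integer, so $E$ has no complex multiplication. By Serre's theorem \cite{Ser}, the Galois representation on the $\ell$-torsion of such a curve has image $\GL_2(\mathbb{F}_\ell)$ for all large primes $\ell$. By Chebotarev's theorem the $a_p$ then meet every residue class modulo $\ell$. As $\ell$ is arbitrarily large, this is a contradiction.
\end{proof}

\begin{rem}
Each of the two proofs yields an explicit finite list of pairs $(\lambda,\mu)$ and shows that one of them has the stated property. We do not single out such a pair, and we do not determine the smallest $n$ in Theorem \ref{T: ring} (3). Both proofs use the type of the submodule to close the walk. They therefore say nothing about the sums $\sum_\mu b_R(\lambda,\mu)$, which count all submodules of a given module up to automorphisms.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AP} C.~P. Anilkumar and A. Prasad, \emph{Orbits of pairs in abelian groups}, S\'em. Lothar. Combin. 70 (2014), Art. B70h.

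\bibitem{Bir} G. Birkhoff, \emph{Subgroups of abelian groups}, Proc. London Math. Soc. (2) 38 (1935), 385--401.

\bibitem{dSVL} M. du Sautoy and M. Vaughan-Lee, \emph{Non-PORC behaviour of a class of descendant $p$-groups}, J. Algebra 361 (2012), 287--312.

\bibitem{DP} K. Dutta and A. Prasad, \emph{Degenerations and orbits in finite abelian groups}, J. Combin. Theory Ser. A 118 (2011), 1685--1694.

\bibitem{Eno} H. Enomoto, \emph{Classifying exact categories via Wakamatsu tilting}, J. Algebra 485 (2017), 1--44.

\bibitem{GKKP} N. Gao, J. K\"ulshammer, S. Kvamme and C. Psaroudakis, \emph{A functorial approach to monomorphism categories II: Indecomposables}, Proc. London Math. Soc. (3) 129 (2024).

\bibitem{HP} Z. Halasi and P.~P. P\'alfy, \emph{The number of conjugacy classes in pattern groups is not a polynomial function}, J. Group Theory 14 (2011), 841--854.

\bibitem{Hig} G. Higman, \emph{Enumerating $p$-groups II: Problems whose solution is PORC}, Proc. London Math. Soc. (3) 10 (1960), 566--582.

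\bibitem{HRW} R. Hunter, F. Richman and E. Walker, \emph{Subgroups of bounded abelian groups}, in: Abelian Groups and Modules (Udine, 1984), Springer, 1984, 17--35.

\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988), 129--168.

\bibitem{Kva} S. Kvamme, \emph{An introduction to monomorphism categories}, preprint, 2024.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{RW} F. Richman and E.~A. Walker, \emph{Valuated groups}, J. Algebra 56 (1979), 145--167.

\bibitem{RW2} F. Richman and E.~A. Walker, \emph{Subgroups of $p^5$-bounded groups}, in: Abelian Groups and Modules (Dublin, 1998), Birkh\"auser, 1999, 55--73.

\bibitem{RS} C.~M. Ringel and M. Schmidmeier, \emph{Submodule categories of wild representation type}, J. Pure Appl. Algebra 205 (2006), 412--422.

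\bibitem{RS2} C.~M. Ringel and M. Schmidmeier, \emph{Invariant subspaces of nilpotent linear operators I}, J. Reine Angew. Math. 614 (2008), 1--52.

\bibitem{RZ} C.~M. Ringel and P. Zhang, \emph{From submodule categories to preprojective algebras}, Math. Z. 278 (2014), 55--73.

\bibitem{Sch} K. Schlegel, \emph{A solution to the Birkhoff Problem}, arXiv:2611.20099 (2026).

\bibitem{Ser} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem{Sta} R.~P. Stanley, \emph{Enumerative Combinatorics, Volume 1}, 2nd ed., Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
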